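# The Nested Diagonal Problem for Higher-Order Recursion Schemes is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diagonal problem asks whether a fixed number of quantities can be simultaneously large in a language. It is known to be decidable for higher-order recursion schemes. We prove decidability of its nested version, where the number of large quantities must grow as well. In consequence, the downward closure of the tree language of a scheme is computable whenever this language has bounded Strahler number. Neither result assumes safety. We then disprove the natural common strengthening of these results: already at order 2, it is undecidable whether, for every $n$, some generated tree has $n$ occurrences of a given letter on every branch. Thus model checking schemes against alternating B-automata is undecidable, which answers a question of Barozzini, Clemente, Colcombet, and Parys.

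## 1. Introduction

In the *diagonal problem* we are given a language and a set of letters, and we ask whether for every $n$ some member of the language contains each of these letters at least $n$ times. Clemente, Parys, Salvati, and Walukiewicz [5] proved it decidable for languages of finite trees generated by nondeterministic higher-order recursion schemes. Hague, Kochems, and Ong [9] had earlier treated higher-order pushdown automata, which correspond to the *safe* schemes. By a theorem of Zetzsche [19], these results make downward closures of word languages computable.

Downward closures of tree languages raise harder questions. For instance, one must decide whether for every $n$ some generated tree embeds a comb with $n$ teeth, each of length $n$. The teeth have to be long simultaneously, and their number is not fixed. We call the general question of this kind the *nested diagonal problem*. Our main result is that it is decidable for all schemes. It follows that, for every $s$, one can compute the set of trees of Strahler number at most $s$ in the downward closure. Word languages belong to the case $s=0$, and combs appear at $s=1$.

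The work that followed [5] has gone in two directions. The first keeps the number of quantities fixed. Parys [16] determined the complexity of the diagonal problem, and Badyl and Parys [2] incorporated it into a decidable logic. Mandel, Mascle, and Zetzsche [13] recently found tight bounds for downward closures of indexed word languages.

The second direction is the closest to ours, and it assumes safety. Barozzini, Clemente, Colcombet, and Parys [3] showed that safe schemes can be model checked against alternating B-automata. From this they derived decidability of a diagonal problem in which the letters must be frequent *on every branch*, and then computability of downward closures of tree languages of safe schemes. They left open whether their model-checking theorem holds without safety.

A positive answer would subsume our main theorem. We show that the answer is negative: the problem with "every branch" is undecidable for a single letter and schemes of order 2. This order is optimal, since schemes of order 1 are safe.

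We now sketch the decidability proof. We first express the problem using counters that are incremented, reset, and checked along branches. Asking for large values at all checks is undecidable in general. In our instances, however, the number of checks of a counter does not depend on the value required of that counter. We give a transformation that lowers the order by one, is sound for every scheme, and is complete for such instances.

Order reduction by removing ground arguments comes from [1, 5]. We use the form due to Parys [18], where trailing ground arguments are replaced by finite declarations. As in the type system of Kobayashi and Ong [10], the declarations are updated along branches. We also use the heavy-path argument of [5, 9]. What is new is a type system that certifies a large counter value locally, and a selection of disjoint regions in which all checks can be certified independently.

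Section 2 fixes notation and Section 3 states the results. Section 4 introduces counters, and Section 5 lowers the order. Section 6 proves undecidability, and Section 7 says what remains open.

## 2. Preliminaries

**Schemes.** *Sorts* are built from $o$ using $\to$, with $\mathrm{ord}(o)=0$ and $\mathrm{ord}(\alpha\to\beta)=\max(\mathrm{ord}(\alpha)+1,\mathrm{ord}(\beta))$. A letter of rank $r$ has sort $o^r\to o$. A *scheme* $\mathcal S$ has finitely many sorted nonterminals, an initial one of sort $o$, and finitely many rules $A\,\bar y\to K$. Here $K$ is an applicative term of sort $o$ over letters, nonterminals, and the variables $\bar y$. The order of $\mathcal S$ is the largest order of the sort of a nonterminal. Rules are applied to outermost nonterminals, and $\mathcal L(\mathcal S)$ is the set of finite trees obtained in this way. Schemes of order 0 are regular tree grammars.

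Equivalently, each nonterminal has one rule $A\,\bar y\to K_A$, whose right side may use a choice $K+L$ and a failure $\bot$, all of sort $o$. The *approximants* of $A$ are the $\lambda$-terms
$$A^{(0)}=\lambda\bar y.\bot,\qquad A^{(j+1)}=\lambda\bar y.\,K_A[B^{(j)}/B\text{ for all nonterminals }B].$$
The normal form of an approximant of the initial nonterminal is built from letters, $+$, and $\bot$. It denotes a finite set of trees, with $+$ read as union and $\bot$ as the empty set. The union of these sets over all $j$ is $\mathcal L(\mathcal S)$ [7, 11].

Emptiness of $\mathcal L(\mathcal S)$ is decidable [15]. Languages of schemes are effectively closed under linear bottom-up tree transductions [5, Theorem 2.1], and in particular under intersection with regular languages.

**Downward closures.** A tree $t$ *embeds* in $u=a(u_1,\dots,u_r)$, written $t\sqsubseteq u$, if $t\sqsubseteq u_j$ for some $j$, or if $t=a(t_1,\dots,t_r)$ with $t_j\sqsubseteq u_j$ for all $j$. We write $\mathcal L{\downarrow}$ for the set of trees that embed in a member of $\mathcal L$. By Kruskal's theorem [12], every downward-closed set is regular.

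The *Strahler number* of a leaf is 0. For other trees it is the maximum of the Strahler numbers of the immediate subtrees, increased by one if this maximum is attained at least twice. Over a fixed alphabet, the set $\mathcal T_s$ of trees of Strahler number at most $s$ is regular and downward closed.

**Patterns.** *Patterns* $P$ and *contexts* $C$ are defined by
$$P::=a(P_1,\dots,P_r)\mid C^*P,\qquad C::=\square\mid a(P_1,\dots,P_{j-1},C,P_{j+1},\dots,P_r).$$
They form a one-hole fragment of the simple tree regular expressions used in [3, 8]. The tree $P[n]$ is obtained by replacing every star, at every depth, by $n$ nested copies of its context. Thus $P[n]\sqsubseteq P[n+1]$. The set $\langle P\rangle=\{P[n]:n\in\mathbb N\}{\downarrow}$ is effectively regular. For example, if $P=c\big(a(\square)^*e,\ \square\big)^*e$, then $P[n]$ is the comb with $n$ teeth of length $n$.

## 3. The Main Result

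**Definition 3.1.** The *nested diagonal problem* asks, for a scheme $\mathcal S$ and a pattern $P$, whether $P[n]\in\mathcal L(\mathcal S){\downarrow}$ for every $n\in\mathbb N$.

**Theorem 3.2.** *The nested diagonal problem is decidable for all higher-order recursion schemes.*

*Proof.* We use the notions and results of the next two sections. Lemma 4.2 gives a scheme with counters that is *layered* if the answer is yes, and is not *unbounded* if the answer is no. Theorem 5.1 lowers the order of such a scheme, preserving whichever of these two properties it has. After finitely many steps we reach order 0. Layered schemes are unbounded, so Lemma 4.3 distinguishes the two cases. ∎

**Corollary 3.3.** *Given a scheme $\mathcal S$ and a number $s$, one can compute a tree automaton for $\mathcal L(\mathcal S){\downarrow}\cap\mathcal T_s$. If the trees of $\mathcal L(\mathcal S)$ have bounded Strahler number, one can compute an automaton for $\mathcal L(\mathcal S){\downarrow}$, without being given the bound.*

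*Proof.* We first show that every nonempty downward-closed subset of $\mathcal T_s$ is a finite union of sets $\langle P\rangle$. Take a regular grammar for it, with rules $X\to a(X_1,\dots,X_r)$ and no useless nonterminals. In each rule at most one $X_j$ lies in the strongly connected component of $X$, since otherwise the Strahler number would be unbounded.

Fix a component. Assume inductively that, for each nonterminal $Y$ in a lower component, $\mathcal L(Y){\downarrow}$ is described by finitely many patterns. Substitute these patterns in all possible ways into the rules of our component. The rules that stay in the component give finitely many contexts; let $C$ be their composition in any order. The other rules give patterns $P_1,\dots,P_m$. For every $X$ in the component,
$$\mathcal L(X){\downarrow}=\langle C^*P_1\rangle\cup\dots\cup\langle C^*P_m\rangle .$$
Indeed, a derivation from $X$ follows rules of the first kind and then leaves the component, which gives $\subseteq$. By strong connectivity, any sequence of rules of the first kind, followed by any leaving rule, is a subsequence of such a derivation. This gives $\supseteq$.

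Now, as in [3, 19], enumerate finite unions $U\subseteq\mathcal T_s$ of sets $\langle P\rangle$, including the empty union. Theorem 3.2 decides whether $U\subseteq\mathcal L(\mathcal S){\downarrow}$. The inclusion $\mathcal L(\mathcal S){\downarrow}\cap\mathcal T_s\subseteq U$ says that $\mathcal L(\mathcal S)$ is disjoint from the upward closure of $\mathcal T_s\setminus U$. This closure is effectively regular, so the inclusion is decidable. Some $U$ passes both tests.

For the last statement, first search for an $s$ with $\mathcal L(\mathcal S)\setminus\mathcal T_s=\emptyset$. ∎

This corollary extends the main theorem of [5]. The narrowing step of that paper reduces the diagonal problem to schemes whose trees have a bounded number of leaves. Such trees have bounded Strahler number, and the answer can be read off the downward closure.

Our second theorem limits further extensions. The *branch diagonal problem*, called the diagonal problem for trees in [3], asks whether for every $n$ there is a generated tree with at least $n$ occurrences of each letter from a given set on every branch.

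**Theorem 3.4.** *The branch diagonal problem is undecidable for schemes of order 2, even for a single letter. So is model checking of deterministic schemes of order 2 against alternating B-automata, even with one counter and no resets.*

The proof is in Section 6.

## 4. Adding Counters

A *counter scheme* has, among its letters, unary letters $\mathsf{inc}_i,\mathsf{res}_i,\mathsf{chk}_i$ for $1\le i\le d$. They are read as in the S-automata of [4]. A vector $\sigma\in\mathbb N^d$ placed at the root of a tree is propagated down each branch. The letter $\mathsf{inc}_i$ increments coordinate $i$, the letter $\mathsf{res}_i$ sets it to 0, and other letters change nothing. A node labeled $\mathsf{chk}_i$ *sees* the current value of coordinate $i$. The tree is *$n$-good from $\sigma$* if all checks see at least $n$. Unless stated otherwise, we start from $\sigma=0$.

**Definition 4.1.** A counter scheme is *unbounded* if it generates an $n$-good tree for every $n$. It is *layered* if there are functions $B_i:\mathbb N^{i-1}\to\mathbb N$ with the following property. For all $n_1,\dots,n_d$ it generates a tree that has, for each $i$, at most $B_i(n_1,\dots,n_{i-1})$ nodes $\mathsf{chk}_i$, each seeing at least $n_i$.

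Our algorithm never needs to know the functions $B_i$.

**Lemma 4.2.** *From $\mathcal S$ and $P$ one can construct a counter scheme that is layered if $\langle P\rangle\subseteq\mathcal L(\mathcal S){\downarrow}$, and is not unbounded otherwise.*

*Proof.* Number the stars of $P$ so that each star precedes the stars inside its context. An *instance* of $P$ is obtained by recursively replacing the star $C^*P'$ with number $i$ by
$$\mathsf{res}_i\ \mathsf{inc}_i\,C_1\ \cdots\ \mathsf{inc}_i\,C_h\ \mathsf{chk}_i\ t .$$
Here $h\ge0$, the contexts $C_1,\dots,C_h$ are independently chosen instances of $C$, and $t$ is an instance of $P'$. The displayed check sees exactly $h$.

The instances form a regular language. A linear transducer can guess an embedded tree and insert counter letters into it. Hence we can construct a scheme generating those instances that belong to $\mathcal L(\mathcal S){\downarrow}$ once the counter letters are erased.

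Suppose that $\langle P\rangle\subseteq\mathcal L(\mathcal S){\downarrow}$. The instance that always uses $h=n_i$ for star $i$ is then generated. Its number of nodes $\mathsf{chk}_i$ is the product of $n_j$ over the stars $j$ whose context contains star $i$. All these $j$ are smaller than $i$, so the scheme is layered.

Conversely, an $n$-good instance uses $h\ge n$ everywhere, so $P[n]$ embeds in it. If the scheme is unbounded, then $\langle P\rangle\subseteq\mathcal L(\mathcal S){\downarrow}$. ∎

**Lemma 4.3.** *Unboundedness is decidable for counter schemes of order 0.*

*Proof.* Cost monadic logic extends MSO by atoms $|X|\le N$, which may occur only positively. Colcombet and Löding [6] proved it decidable whether, for a given sentence of this logic, some value of $N$ makes it true in all finite trees. Apply this to the sentence "the tree is not in $\mathcal L(\mathcal S)$, or some check sees at most $N$". Such an $N$ exists exactly when $\mathcal S$ is not unbounded. ∎

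## 5. Lowering the Order

**Theorem 5.1.** *From a counter scheme $\mathcal S$ of order $k\ge1$ one can construct a counter scheme $\mathcal S'$ of order $k-1$ such that:*

1. *if $\mathcal S'$ is unbounded, then so is $\mathcal S$;*
2. *if $\mathcal S$ is layered, then so is $\mathcal S'$.*

We begin by postponing the substitution of ground arguments. Every sort can be written uniquely as $\alpha=\alpha_1\to\dots\to\alpha_m\to o^\ell\to o$, where $m=0$ or $\alpha_m\ne o$. We call the last $\ell$ arguments *trailing*. Take a new base sort $\nu$, whose only terms are variables, called *names*, and put
$$\hat\alpha=\hat\alpha_1\to\dots\to\hat\alpha_m\to\nu^\ell\to o .$$
Add a binding construct $\mathsf{let}\ x=L\ \mathsf{in}\ K$, where $x$ is a name and $K,L$ have sort $o$. It is not subject to reduction. We modify the rules of $\mathcal S$, writing $\hat K$ for the modified $K$.

- Every sort $\alpha$ becomes $\hat\alpha$. Thus letters take names as arguments.
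- A trailing parameter $x$ becomes a name, and its occurrences become $\varepsilon\,x$. Here $\varepsilon$ is a fresh unary letter.
- An application $K\,L$ with $K$ of sort $o^\ell\to o$ becomes $\lambda x_2\dots x_\ell.\ \mathsf{let}\ x_1=\hat L\ \mathsf{in}\ \hat K\,x_1\dots x_\ell$.
- All other constructs are translated componentwise.

Let $E_j$ be the $\beta$-normal form of the $j$-th approximant of the modified initial nonterminal. A normal term of sort $o$ whose free variables are names is a *let-term*:
$$E::=\bot\mid E+E\mid a\,x_1\dots x_r\mid\mathsf{let}\ x=E\ \mathsf{in}\ E .$$
We keep bound names distinct. A let-term denotes a set $\mathcal L(E)$ of trees, whose leaves may be free names. The first three cases are clear. For $\mathsf{let}\ x=E'\ \mathsf{in}\ E$, we take a tree of $\mathcal L(E)$ and replace each leaf $x$, independently, by a tree of $\mathcal L(E')$.

Read $\nu$ as $o$, the letter $\varepsilon$ as the identity, and $\mathsf{let}$ as a $\beta$-redex. This reading respects $\beta$-equality, and it turns each modified term into one that is $\beta\eta$-equal to the original. Therefore $\bigcup_j\mathcal L(E_j)$ equals $\mathcal L(\mathcal S)$ up to nodes $\varepsilon$. These nodes do not affect the counters, and we ignore the difference.

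Increments can accumulate in a let-term in two ways. With the rule $S\to\mathsf{inc}\,S+\mathsf{chk}\,e$, a branch of the generated tree *descends* through nested definitions. With the rules $S\to F\,(\mathsf{chk}\,e)$ and $F\,x\to x+F\,(\mathsf{inc}\,x)$, we instead obtain
$$\mathsf{let}\ x_0=\mathsf{chk}\,e\ \mathsf{in}\ \ \mathsf{let}\ x_1=\mathsf{inc}\,x_0\ \mathsf{in}\ \ \mathsf{let}\ x_2=\mathsf{inc}\,x_1\ \mathsf{in}\ \cdots$$
(slightly simplified), and the increments are met while *climbing back*. We accordingly give $\mathcal S'$ two counters, $i{\uparrow}$ and $i{\downarrow}$, for each counter $i$ of $\mathcal S$. They handle the first and the second situation, respectively.

### 5.1 Type System

For each counter $i$ we have three *tokens*: $\mathsf{lo}_i$, $\mathsf{hi}_i$, and $\mathsf{top}_i$. They will assert that the counter is at least $\rho_i$, at least $\rho_i+1$, and at least $n$, respectively. The *reference value* $\rho_i$ changes along a derivation but is not stored in the types.

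A *state* is a set of tokens, and $Q$ is the set of states. A letter $a$ is *allowed* in a state $q$ unless $a=\mathsf{chk}_i$ and $\mathsf{top}_i\notin q$. The state $\mathrm{next}_a(q)$ equals $q$, with two exceptions. The letter $\mathsf{inc}_i$ adds $\mathsf{hi}_i$ if $\mathsf{lo}_i\in q$, and the letter $\mathsf{res}_i$ removes all three tokens of $i$.

An *action* $\gamma$ assigns to each counter either the move $\mathsf{idle}$ or one of the six moves in the table below. It determines maps $f_\gamma,g_\gamma:Q\to Q$, used for going down and up an edge of a derivation, respectively. These maps treat each counter separately.

For $\mathsf{idle}$, both maps keep the tokens of $i$ and nothing is output. For any other move, both maps keep $\mathsf{top}_i$, discard $\mathsf{lo}_i$ and $\mathsf{hi}_i$, and then add tokens as the table says. The conditions in the table refer to the input state. The last column will be used in Section 5.3.

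| move | added token | output | new reference value |
|---|---|---|---|
| $\mathsf{start}{\uparrow}$ | $f$ adds $\mathsf{lo}_i$ | $\mathsf{res}_{i\uparrow}\,\mathsf{res}_{i\downarrow}$ | $0$ |
| $\mathsf{step}{\uparrow}$ | $f$ adds $\mathsf{lo}_i$ if $\mathsf{hi}_i$ is present | $\mathsf{inc}_{i\uparrow}\,\mathsf{res}_{i\downarrow}$ | $\min(\rho_i+1,n-1)$ |
| $\mathsf{end}{\uparrow}$ | $f$ adds $\mathsf{top}_i$ if $\mathsf{hi}_i$ is present | $\mathsf{chk}_{i\uparrow}$ | $\rho_i$ |
| $\mathsf{start}{\downarrow}$ | $g$ adds $\mathsf{top}_i$ if $\mathsf{hi}_i$ is present | $\mathsf{res}_{i\uparrow}\,\mathsf{res}_{i\downarrow}$ | $n-1$ |
| $\mathsf{step}{\downarrow}$ | $g$ adds $\mathsf{lo}_i$ if $\mathsf{hi}_i$ is present | $\mathsf{inc}_{i\downarrow}\,\mathsf{res}_{i\uparrow}$ | $\max(\rho_i-1,0)$ |
| $\mathsf{end}{\downarrow}$ | $g$ adds $\mathsf{lo}_i$ | $\mathsf{chk}_{i\downarrow}$ | $\rho_i$ |

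We write $\mathrm{out}(\gamma)$ for the concatenation of the outputs over all counters.

A *declaration* is a set $D\subseteq Q$; it lists the states in which a name may be used. Actions update declarations by $\gamma\cdot D=g_\gamma^{-1}(D)$. An environment $\Gamma$ maps names to declarations and is updated pointwise.

A judgment has the form $\Gamma\vdash E:q\triangleright u$. The tree $u$ is called the *skeleton*, and it uses fresh letters $\bullet^r$ of rank $r$. There are three rules.

- **Choice.** From $\Gamma\vdash E:q\triangleright u$ derive $\Gamma\vdash E+E':q\triangleright u$ and $\Gamma\vdash E'+E:q\triangleright u$.
- **Leaf.** Derive $\Gamma\vdash a\,x_1\dots x_r:q\triangleright\bullet^0$ if $a$ is allowed in $q$ and $\mathrm{next}_a(q)\in\Gamma(x_j)$ for all $j$.
- **Let.** Choose a declaration $D=\{p_1,\dots,p_h\}$, listed in a fixed order, and actions $\gamma_0,\dots,\gamma_h$. From
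$$\gamma_0\cdot(\Gamma,x:D)\vdash E:f_{\gamma_0}(q)\triangleright u_0\qquad\text{and}\qquad\gamma_j\cdot\Gamma\vdash E':f_{\gamma_j}(p_j)\triangleright u_j\quad(1\le j\le h)$$
derive
$$\Gamma\vdash\mathsf{let}\ x=E'\ \mathsf{in}\ E:q\ \triangleright\ \bullet^{h+1}\big(\mathrm{out}(\gamma_0)\,u_0,\dots,\mathrm{out}(\gamma_h)\,u_h\big).$$

### 5.2 Transformation

**Lemma 5.2.** *One can construct a scheme $\mathcal S'$ of order $k-1$ generating exactly the trees $u$ such that $\vdash E_j:\emptyset\triangleright u$ is derivable for some $j$.*

*Proof.* The difficulty is that, without safety, an argument of a function may capture names. The function may then apply actions before using this argument. We therefore pass one version of the argument for every possible update of the captured declarations.

Let $\mathcal D$ be the set of declarations, and let $M$ be the finite monoid of all maps $\mathcal D\to\mathcal D$. Actions act as elements of $M$. For a modified sort $\beta=\beta_1\to\dots\to\beta_m\to\nu^\ell\to o$ put
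$$I(\beta)=\mathcal D^\ell\times Q,\qquad \beta^\dagger=(\beta_1^\dagger)^{|M\times I(\beta_1)|}\to\dots\to(\beta_m^\dagger)^{|M\times I(\beta_m)|}\to o .$$
By induction, $\mathrm{ord}(\hat\alpha^\dagger)=\max(0,\mathrm{ord}(\alpha)-1)$.

A *valuation* $\theta$ maps names to declarations. It maps every other variable $y$, of sort $\beta$, to a family of terms $\theta(y)_{\mu,\iota}$ of sort $\beta^\dagger$, indexed by $M\times I(\beta)$. For $\mu\in M$ define
$$(\mu\cdot\theta)(x)=\mu(\theta(x)),\qquad(\mu\cdot\theta)(y)_{\mu',\iota}=\theta(y)_{\mu'\circ\mu,\,\iota}.$$
Then $\mu'\cdot(\mu\cdot\theta)=(\mu'\circ\mu)\cdot\theta$.

For a term $K$ of sort $\beta$ and $\iota\in I(\beta)$ we define a term $\mathrm{tr}_\iota(K,\theta)$ of sort $\beta^\dagger$. Below, $x$ is a name, whereas $y$ and $L$ are not. Families of arguments are listed in a fixed order.
$$
\begin{aligned}
\mathrm{tr}_\iota(y,\theta)&=\theta(y)_{\mathrm{id},\iota},\qquad \mathrm{tr}_\iota(A,\theta)=A_\iota,\\
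\mathrm{tr}_\iota(K\,L,\theta)&=\mathrm{tr}_\iota(K,\theta)\ \big(\mathrm{tr}_{\iota'}(L,\mu\cdot\theta)\big)_{\mu,\iota'},\\
\mathrm{tr}_\iota(\lambda y.K,\theta)&=\lambda(y_{\mu,\iota'})_{\mu,\iota'}.\ \mathrm{tr}_\iota\big(K,\theta[y\mapsto(y_{\mu,\iota'})_{\mu,\iota'}]\big),\\
\mathrm{tr}_\iota(K\,x,\theta)&=\mathrm{tr}_{(\theta(x),\iota)}(K,\theta),\\
\mathrm{tr}_{(D,\iota)}(\lambda x.K,\theta)&=\mathrm{tr}_\iota(K,\theta[x\mapsto D]).
\end{aligned}
$$
The translation commutes with $+$ and $\bot$. For a letter $a$, the term $\mathrm{tr}_{(D_1,\dots,D_r,q)}(a,\theta)$ is $\bullet^0$ if $a$ is allowed in $q$ and $\mathrm{next}_a(q)$ belongs to every $D_j$. Otherwise it is $\bot$. Finally, $\mathrm{tr}_q(\mathsf{let}\ x=L\ \mathsf{in}\ K,\theta)$ is the sum, over all $D=\{p_1,\dots,p_h\}$ and all $\gamma_0,\dots,\gamma_h$, of the terms $\bullet^{h+1}(\mathrm{out}(\gamma_0)\,U_0)\dots(\mathrm{out}(\gamma_h)\,U_h)$, where
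$$U_0=\mathrm{tr}_{f_{\gamma_0}(q)}\big(K,\gamma_0\cdot(\theta[x\mapsto D])\big),\qquad U_j=\mathrm{tr}_{f_{\gamma_j}(p_j)}(L,\gamma_j\cdot\theta)\quad(j\ge1).$$

The nonterminals of $\mathcal S'$ are the $A_\iota$. The rule for $A_\iota$ is given by the translation of the closed term $\lambda\bar y.\hat K_A$. All abstractions inside $\hat K_A$ bind names and disappear, so right sides are applicative. The initial nonterminal is that of $\mathcal S$, indexed by the empty state. The order of $\mathcal S'$ is $k-1$.

The translation satisfies two substitution identities:
$$
\begin{aligned}
\mathrm{tr}_\iota(K[x'/x],\theta)&=\mathrm{tr}_\iota\big(K,\theta[x\mapsto\theta(x')]\big),\\
\mathrm{tr}_\iota(K[L/y],\theta)&=\mathrm{tr}_\iota\big(K,\theta_{y,L}\big),\quad\text{where }\theta_{y,L}=\theta\big[y\mapsto(\mathrm{tr}_{\iota'}(L,\mu\cdot\theta))_{\mu,\iota'}\big].
\end{aligned}
$$
Both follow by induction on $K$. In the cases of application and $\mathsf{let}$ one uses $\mu\cdot(\theta_{y,L})=(\mu\cdot\theta)_{y,L}$, which follows from the composition law above. Hence the translation preserves $\beta$-equality.

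The $j$-th approximant of $A_\iota$ is the translation of the $j$-th approximant of the modified $A$. So the $j$-th approximant of the initial nonterminal of $\mathcal S'$ is $\beta$-equal to the translation of $E_j$. On let-terms, the clauses of the translation are exactly the typing rules. Thus $\mathrm{tr}_q(E,\Gamma)$ is a normal form denoting the set of all $u$ with $\Gamma\vdash E:q\triangleright u$. ∎

### 5.3 Soundness

The next lemma, together with Lemma 5.2, proves the first item of Theorem 5.1.

**Lemma 5.3.** *If $\vdash E:\emptyset\triangleright u$ and $u$ is $n$-good, where $n\ge1$, then $\mathcal L(E)$ contains an $n$-good tree.*

*Proof.* Assign a reference vector $\rho\in\{0,\dots,n-1\}^d$ to each judgment of the derivation. At the root take $\rho=0$. When passing to a premise of the Let rule, update each coordinate according to the last column of the table. The move $\mathsf{idle}$ and the Choice rule change nothing.

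Let $U_i$ and $V_i$ be the values of the counters $i{\uparrow}$ and $i{\downarrow}$ at the corresponding node of $u$. Each row of the table preserves the invariant
$$\min(U_i,n-1)\ \le\ \rho_i\ \le\ n-1-\min(V_i,n-1).$$
Since $u$ is $n$-good, we have $\rho_i=n-1$ at every move $\mathsf{end}{\uparrow}$, and $\rho_i=0$ at every move $\mathsf{end}{\downarrow}$.

Write $\sigma\models_\rho q$ if, for each $i$, the tokens $\mathsf{lo}_i$, $\mathsf{hi}_i$, $\mathsf{top}_i$ present in $q$ imply $\sigma_i\ge\rho_i$, $\sigma_i\ge\rho_i+1$, $\sigma_i\ge n$, respectively. Suppose that an action $\gamma$ of the derivation changes $\rho$ to $\rho'$. Inspecting the six rows, and using the previous paragraph for the two $\mathsf{end}$ moves, we obtain for all $\sigma$ and $q$:
$$\sigma\models_\rho q\ \Longrightarrow\ \sigma\models_{\rho'}f_\gamma(q),\qquad\qquad\sigma\models_{\rho'}q\ \Longrightarrow\ \sigma\models_\rho g_\gamma(q).\tag{1}$$

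We prove the following claim by induction on the derivation.

> Let $\Gamma\vdash E:q$ be a judgment with reference vector $\rho$, and let $\sigma\models_\rho q$. Then some $t\in\mathcal L(E)$ is $n$-good from $\sigma$, and the vector $\sigma'$ reaching any leaf of $t$ labeled by a name $x$ satisfies $\sigma'\models_\rho p$ for some $p\in\Gamma(x)$.

The Choice rule is immediate. For the Leaf rule take $t=a(x_1,\dots,x_r)$. If $a$ is a check, it sees at least $n$ because it is allowed. The vector after $a$ satisfies $\mathrm{next}_a(q)$.

Consider the Let rule. By the first implication in (1), the induction hypothesis applies to the first premise and $\sigma$. It gives a tree $t_0$. By the second implication and the definition of $\gamma_0\cdot D$, the leaves of $t_0$ meet the condition of the claim for $\rho$ and the environment $\Gamma,x:D$.

In particular, the vector $\sigma'$ at a leaf $x$ satisfies $\sigma'\models_\rho p_j$ for some $j$. Apply the same argument to the premise for $p_j$, starting from $\sigma'$, and substitute the resulting tree at this leaf. Doing so for all leaves $x$ proves the claim.

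At the root, the claim with $\sigma=0$ gives the lemma. ∎

### 5.4 Completeness

**Lemma 5.4.** *Let $E$ be a closed let-term and let $t\in\mathcal L(E)$. Suppose that, for each $i$, the tree $t$ has at most $B_i$ nodes $\mathsf{chk}_i$, each seeing at least $2^{2B_i(n_i+2)}$. Then $\vdash E:\emptyset\triangleright u$ for some $u$ that has, for each $i$, at most $B_i$ nodes $\mathsf{chk}_{i\uparrow}$ or $\mathsf{chk}_{i\downarrow}$, each seeing $n_i$.*

*Proof.* We record how $E$ generates $t$ in a tree $R$, label the edges of $R$ by actions, and prune $R$ to a derivation.

*The tree $R$.* It is defined by recursion on the let-term. For a sum, follow the summand that was used. A term $a\,x_1\dots x_r$ gives a leaf. A term $\mathsf{let}\ x=E'\ \mathsf{in}\ E''$ gives a node with a *body child*, recording the tree chosen from $\mathcal L(E'')$. For each leaf $x$ of that tree, the node also has a *call child*, recording the tree substituted there. Thus the leaves of $R$ correspond to the nodes of $t$. Each occurrence of a name in a leaf of $R$ is *linked* to its own call child of the node binding this name.

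A *walk* starts at the root of $R$. On entering an inner node from above, it continues to the body child. From a leaf it may continue by choosing an occurrence of a name, climbing to the binding node, and descending to the linked call child. The leaves met by a walk spell a path from the root of $t$. For every node of $R$ there is a unique walk that ends by entering it from above.

Names free in $E'$ are bound strictly above the corresponding $\mathsf{let}$. So once a walk enters a call child, it never enters another child of the same node. Hence a walk is an initial part of a depth-first traversal of a subtree of $R$ in which each node has at most two children, the body child coming first.

*A chain for each check.* Fix a counter $i$ and a leaf $c$ labeled $\mathsf{chk}_i$. Put $B=B_i$ and $\ell=n_i+2$. On the walk to $c$, call a leaf *counted* if it is labeled $\mathsf{inc}_i$ and no $\mathsf{res}_i$ follows it. There are at least $2^{2B\ell}$ counted leaves. Call a node a *fork* if the subtrees of two of its children contain counted leaves.

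Descend from the root, always choosing a child with the most counted leaves. Their number decreases only at forks, and by a factor of at most two. So we pass at least $2B\ell$ forks. At $B\ell$ of them we choose a child of the same kind. These children form a chain $z_1,\dots,z_{B\ell}$, in which each node is a proper descendant of the previous one.

If they are call children, the chain has *type $\uparrow$*. The walk to $c$ then crosses the edges above $z_1,\dots,z_{B\ell}$ downwards, in this order. If they are body children, the chain has *type $\downarrow$*. The walk then crosses these edges upwards, in the reverse order. In either case the following holds.

- (a) Between the crossings for $z_j$ and $z_{j+1}$, the walk stays inside the subtree of $z_j$ and outside that of $z_{j+1}$.
- (b) In this interval it meets a counted leaf, namely one in the subtree of the visited sibling of $z_{j+1}$.
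- (c) A counted leaf precedes the first crossing. Hence no $\mathsf{res}_i$ is met from that crossing until $c$.

*Separating the checks.* Cut each chain into $B$ *blocks* of $\ell$ consecutive nodes. The *territory* of a block is the subtree of its highest node, without the proper descendants of its lowest node. Territories are connected, and those of one chain are pairwise disjoint.

We select one block from each chain for counter $i$, so that the selected territories are pairwise disjoint. Among the remaining blocks take one whose highest node $z$ is deepest. Select it, and discard the other blocks of its chain and all blocks whose territory meets its territory. Any such territory contains $z$, by connectedness and the choice of $z$. So every other chain loses at most one block. Repeat this step. There are at most $B$ chains, each starting with $B$ blocks, so every chain receives a block.

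In each selected block, put $\mathsf{start}$ on the edge above the highest node and $\mathsf{end}$ on the edge above the lowest node. Put $\mathsf{step}$ on the edges above the $n_i$ other nodes. Use the arrow given by the type of the chain. On all remaining edges, counter $i$ is idle. Doing this for every $i$ labels each edge of $R$ by an action.

*States.* Propagate a state along each walk, starting from $\emptyset$. Apply $f_\gamma$ when descending an edge labeled $\gamma$, apply $g_\gamma$ when climbing it, and apply $\mathrm{next}_a$ just before leaving a leaf labeled $a$. Let $q(z)$ be the state after entering $z$ from above. For a call child $w$, let $p(w)$ be the state just before descending to $w$.

We claim that $\mathsf{top}_i\in q(c)$ for every leaf $c$ labeled $\mathsf{chk}_i$. Follow the walk to $c$ through the $\ell$ crossings of the block selected for $c$.

The first crossing adds $\mathsf{lo}_i$. It is $\mathsf{start}{\uparrow}$ crossed downwards or $\mathsf{end}{\downarrow}$ crossed upwards. By (a) and the disjointness of territories, counter $i$ is idle on all edges used between consecutive crossings. By (b) and (c), the token $\mathsf{hi}_i$ is therefore present at the next crossing. An intermediate crossing turns it into $\mathsf{lo}_i$, and the last crossing turns it into $\mathsf{top}_i$. Only $\mathsf{res}_i$ can remove $\mathsf{top}_i$, so the claim follows from (c).

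*The derivation.* At an inner node $v$, use the declaration $D(v)=\{p(w):w\text{ is a call child of }v\}$. Keep one call child for each element of $D(v)$, and delete the subtrees of the others. Give each remaining node $z$ the state $q(z)$. Compute environments from the root as the Let rule prescribes, and insert Choice rules where needed. All uses of the Let rule are correct by construction.

Consider a remaining leaf $z$ labeled $a$. The letter $a$ is allowed in $q(z)$ by the claim. Take an occurrence of a name $x$ in $z$, bound at $v$ and linked in $R$ to $w$. Let $G$ be the composition of the maps $g_\gamma$ on the way from $z$ up to $v$. The environment at $z$ assigns $G^{-1}(D(v))$ to $x$, and
$$G(\mathrm{next}_a(q(z)))=p(w)\in D(v).$$
This holds whether or not $w$ was deleted. So the Leaf rule applies.

Finally, every check of $i{\uparrow}$ or $i{\downarrow}$ in the skeleton comes from the $\mathsf{end}$ move of a selected block. There are at most $B_i$ such blocks. The path from the $\mathsf{start}$ of a block to its $\mathsf{end}$ lies in its territory, so the check sees exactly $n_i$. ∎

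*Proof of the second item of Theorem 5.1.* Let $\mathcal S$ be layered with functions $B_i$. Order the counters of $\mathcal S'$ as $1{\uparrow},1{\downarrow},\dots,d{\uparrow},d{\downarrow}$. Given required values for them, let $n_i$ be the larger of the values for $i{\uparrow}$ and $i{\downarrow}$. Define inductively
$$b_i=B_i(N_1,\dots,N_{i-1}),\qquad N_i=2^{2b_i(n_i+2)}.$$
Take a tree of $\mathcal S$ witnessing layeredness for $N_1,\dots,N_d$. It belongs to some $\mathcal L(E_j)$. Lemmata 5.4 and 5.2 give a tree of $\mathcal S'$ with the required values and at most $b_i$ checks of $i{\uparrow}$ and of $i{\downarrow}$. Since $b_i$ depends only on $n_1,\dots,n_{i-1}$, the scheme $\mathcal S'$ is layered. ∎

## 6. Counting on Every Branch

We prove Theorem 3.4 by passing through a problem about finite models.

A *clause system* has finitely many predicates of arity 4, one of them called $\mathsf{init}$, and finitely many *clauses*
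$$p(\bar x)\wedge p'(\bar y)\ \Rightarrow\ h_1\vee\dots\vee h_m\qquad(m\ge1).$$
The eight variables $\bar x,\bar y$ are distinct. Each $h_j$ is an atom whose arguments have the form $0$, $z$, or $z+1$, with $z$ among these variables. A *fact* is a predicate applied to four natural numbers. A *model* is a set of facts that contains $\mathsf{init}(0,0,0,0)$ and satisfies every clause for all values of the variables. Facts with the same predicate are compared coordinatewise.

**Lemma 6.1.** *It is undecidable whether a clause system has a finite model.*

*Proof.* Consider a deterministic two-counter machine started with zero counters. It is undecidable whether its counters stay bounded. Otherwise we could decide halting [14], since a bounded run can be simulated until it halts or repeats a configuration.

The predicates are $\mathsf{init}$, $\mathsf{succ}$, and the states of the machine. We group the four arguments of an atom into two *points*, each with two coordinates. If $u$ is a point of a premise $F$, and $v$ is a point of the other premise, we use the following abbreviations.

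- $[u_k>v_k]$ is the atom $F$ with $u_k$ replaced by $v_k+1$, for $k=1,2$.
- $[u\ge v]$ is the atom $F$ with $u$ replaced by $v$.
- $[u\ne v]$ is the disjunction $[u_1>v_1]\vee[v_1>u_1]$.

For all pairs of predicates, and all choices of a point $u$ in the first premise $F$ and a point $v$ in the second premise $F'$, we include
$$F\wedge F'\ \Rightarrow\ [u_1>v_1]\vee[u_2>v_2]\vee[u\ge v].\tag{2}$$
For the initial state $q_0$ we include $\mathsf{init}(z,z')\Rightarrow q_0(z,z)$. Here and below, a missing second premise is a dummy $\mathsf{init}$ atom.

An instruction that increments the first counter and goes from $q$ to $q'$ gives
$$
\begin{aligned}
q(u,w)&\Rightarrow\mathsf{succ}\big(u,(u_1+1,0)\big),\\
q(u,w)\wedge\mathsf{succ}(u',v)&\Rightarrow[u\ne u']\vee q'(v,w).
\end{aligned}
$$
An instruction that goes from $q$ to $q'$ if the first counter is zero, and otherwise decrements it and goes to $q''$, gives
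$$
\begin{aligned}
q(u,w)\wedge\mathsf{init}(z,z')&\Rightarrow[u\ne z]\vee q'(u,w),\\
q(v,w)\wedge\mathsf{succ}(u,v')&\Rightarrow[v\ne v']\vee q''(u,w).
\end{aligned}
$$
The second counter is treated symmetrically.

Suppose that the counters never exceed $N$. Put $e_j=(j,N-j)$. Take the fact $\mathsf{init}(e_0,e_0)$, the facts $\mathsf{succ}(e_j,e_{j+1})$ for $j<N$, and the facts $q(e_i,e_j)$ for reachable configurations $(q,i,j)$. Let $W$ be the downward closure of this set.

Conclusions of clauses are monotone in the variables, so it suffices to check premises that are listed facts. If a bracketed inequality is true, its atom is at most the premise it modifies, and so belongs to $W$. Clause (2) holds because the points $e_j$ form an antichain. In a clause containing $[\,\cdot\ne\cdot\,]$, either the two points differ, or the last atom describes the next configuration. The other clauses are immediate. Thus $W$ is a finite model.

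Conversely, let $W$ be a finite model. Call a point *extremal* if it occurs in a maximal fact of $W$. If $F$ is maximal and the atom $[u_k>v_k]$ belongs to $W$, then $u_k>v_k$, since otherwise this atom would be strictly greater than $F$. In particular, $[u\ne v]$ fails for equal points of maximal premises.

Apply (2) to maximal facts containing points $u\le v$. The first two disjuncts fail, and the third gives $u=v$ by maximality. So the extremal points form an antichain. It follows that a maximal fact above a fact $F\in W$ agrees with $F$ on every extremal point of $F$. Thus a fact of $W$ with two extremal points is maximal.

Let $e_0$ be the first point of a maximal $\mathsf{init}$ fact. We follow the run of the machine, and let $m$ denote the largest counter value reached so far. We maintain extremal points $e_0,\dots,e_m$ with strictly increasing first coordinates, such that $\mathsf{succ}(e_j,e_{j+1})\in W$ for $j<m$, and $q(e_i,e_j)\in W$ for the current configuration $(q,i,j)$. The clause for $q_0$ establishes this initially.

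When a counter with value $m$ is incremented, the first increment clause gives a fact $\mathsf{succ}(e_m,v)$ with $v_1$ greater than the first coordinate of $e_m$. A maximal fact above it has the form $\mathsf{succ}(e_m,e_{m+1})$, which supplies the next point. In every step, we then apply the clause of the current instruction to maximal premises whose compared points are equal. It yields the fact for the next configuration. As $W$ is finite, $m$ stays bounded. ∎

We now build a scheme from a clause system. Its letters are $b$, $a$, $e$, of ranks 2, 1, 0. A number $n$ is represented by the *numeral* $a^n e$. Let $\kappa=(\kappa_p)_p$ be a tuple of variables or terms of sort $o^4\to o$, indexed by the predicates. For an atom $h$ with predicate $p$, let $\kappa\langle h\rangle$ be $\kappa_p$ applied to the arguments of $h$, with $0$ read as $e$ and $z+1$ as $a\,z$. The rules are:
$$
\begin{aligned}
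S&\to G\,(O)_p, & O\,x_1x_2x_3x_4&\to x_j\quad(1\le j\le4),\\
G\,\kappa&\to\kappa_{\mathsf{init}}\,e\,e\,e\,e, & G\,\kappa&\to G\,(H_p\,\kappa)_p,\\
H_p\,\kappa\,\bar x&\to\kappa_p\,\bar x, & H_p\,\kappa\,\bar x&\to G\,(K_{p,p'}\,\kappa\,\bar x)_{p'},\\
K_{p,p'}\,\kappa\,\bar x\,\bar y&\to\kappa_{p'}\,\bar y, & K_{p,p'}\,\kappa\,\bar x\,\bar y&\to b\big(\kappa\langle h_1\rangle,b(\dots,\kappa\langle h_m\rangle)\big).
\end{aligned}
$$
The last rule is included for every clause $p(\bar x)\wedge p'(\bar y)\Rightarrow h_1\vee\dots\vee h_m$. Its right side is just $\kappa\langle h_1\rangle$ if $m=1$. The scheme has order 2. It is unsafe because the argument $K_{p,p'}\,\kappa\,\bar x$ captures ground variables.

Intuitively, $G$ produces a fact and passes it to $\kappa$. It either takes the initial fact, or recursively produces two facts and applies a clause to them.

We write $H\kappa$ for $(H_p\,\kappa)_p$. For a fact $F=p(\bar v)$ we write $K\kappa F$ for $(K_{p,p'}\,\kappa\,\bar v)_{p'}$, with $\bar v$ represented by numerals. A *continuation* is a tuple obtained from $(O)_p$ by these two operations.

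The *value* of a tree is the least number of letters $a$ on one of its branches. For a closed term $T$ of sort $o$, let $\mathrm{val}(T)\in\mathbb N\cup\{\infty\}$ be the supremum of the values of the trees it generates. For every continuation $\kappa$ and fact $F$, the terms $G\,\kappa$ and $\kappa\langle F\rangle$ generate at least one tree. Applying a rule cannot increase $\mathrm{val}$. Moreover, $\mathrm{val}(b\,T\,T')=\min(\mathrm{val}(T),\mathrm{val}(T'))$ for the terms that occur, since the two subtrees are generated independently.

**Lemma 6.2.** *The clause system has a finite model if and only if $\mathrm{val}(S)<\infty$.*

*Proof.* Let $W$ be a finite model whose numbers are at most $N$. Consider the continuations built using only facts from $W$. Call *good* the term $S$ and the terms $G\,\kappa$ and $\kappa\langle F\rangle$, for such $\kappa$ and for $F\in W$.

A rule applied to a good term gives a good term, a numeral for a number at most $N$, or a combination by $b$ of terms of which at least one is good. The last case uses the fact that $W$ satisfies the clauses. By induction on the number of reduction steps, every tree generated from a good term has value at most $N$.

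Conversely, let $\mathrm{val}(S)=N<\infty$. Call a continuation $\kappa$ *tame* if $\mathrm{val}(G\,\kappa)\le N$, and put
$$W(\kappa)=\{F:\mathrm{val}(\kappa\langle F\rangle)\le N\}.$$
The continuation $(O)_p$ is tame, and its set consists of the finitely many facts with numbers at most $N$. Choose a tame $\kappa$ for which $W=W(\kappa)$ has the least cardinality. We show that $W$ is a model.

The first rule for $G$ gives $\mathsf{init}(0,0,0,0)\in W$, and the second shows that $H\kappa$ is tame. The first rule for $H_p$ gives $W(H\kappa)\subseteq W$. By minimality, $W(H\kappa)=W$.

Take any $F\in W$. Since $F\in W(H\kappa)$, the second rule for $H_p$ shows that $K\kappa F$ is tame. The first rule for $K_{p,p'}$ gives $W(K\kappa F)\subseteq W$, and minimality again gives equality.

Consequently $\mathrm{val}((K\kappa F)\langle F'\rangle)\le N$ for all $F,F'\in W$. Consider a clause whose premises are instantiated to $F$ and $F'$, with instantiated conclusions $h_1,\dots,h_m$. The rule for this clause gives $\min_j\mathrm{val}(\kappa\langle h_j\rangle)\le N$. So some $h_j$ belongs to $W$. ∎

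*Proof of Theorem 3.4.* The branch diagonal problem for the letter $a$ asks whether $\mathrm{val}(S)=\infty$. It is undecidable by Lemmata 6.1 and 6.2.

For the second statement, write the choices between rules using $+$, and regard $+$ as a binary letter. This gives a deterministic scheme of order 2, generating one infinite tree. Consider the one-state alternating B-automaton in which Adam chooses a child at $+$ and Eve chooses a child at $b$. Its only counter is incremented at $a$, and its parity condition is trivial. It accepts if, for some $N$, Eve can keep the counter at most $N$.

If she can, then every finite tree generated from $S$ has value at most $N$, because such a tree describes a strategy of Adam. Conversely, if $\mathrm{val}(S)\le N$, she can keep the value of the current term at most $N$. The letter $a$ is read only inside a numeral that ends the play, so the counter never exceeds $N$. Hence the automaton accepts exactly when $\mathrm{val}(S)<\infty$. ∎

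## 7. Conclusions

Without safety, one can decide whether a scheme produces many large quantities, even when these requirements are nested. One cannot decide whether it makes all branches large. In particular, the method of [3] for computing downward closures of tree languages, which goes through the branch diagonal problem, does not extend to all schemes.

We have not settled whether these closures are computable for languages of unbounded Strahler number. That would require patterns whose contexts have several holes. The simplest case is a question of Parys [17, Open Problem 3]: do all complete binary trees embed in the tree generated by a given scheme? Our undecidability proof does not apply to it, since an embedding may discard a child of a node $b$. We also give no complexity bound for Corollary 3.3, whose algorithm proceeds by enumeration.
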